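\documentclass[a4paper,11pt]{amsart}

\usepackage{amsmath,amssymb,amscd,amsthm,mathtools}

\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{problem}[subsection]{Problem}

\theoremstyle{remark}
\newtheorem{remark}[subsection]{Remark}
\newtheorem{notation}[subsection]{Notation}
\newtheorem{convention}[subsection]{Convention}

\numberwithin{equation}{subsection}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sph}{Sph}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}

\newcommand{\step}[1]{\par\medskip\par\noindent\textit{#1}}
\newcommand{\case}[1]{\par\medskip\par\noindent\textit{#1}}

\title{Manifolds connected by smooth families}
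\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that, if a projective manifold is connected by a smooth projective family with smooth evaluation morphism, then its spherical homology classes are spanned by those of a member.
As an application, we classify manifolds connected by two smooth fibrations by curves, one of which has genus at most two.
\end{abstract}

\maketitle

\section*{Introduction}

Families of rational curves have been used to recognize homogeneous manifolds since S.~Mori's solution of Hartshorne's conjecture \cite{Mor}.
On a Fano manifold with nef tangent bundle, a family of minimal rational curves gives a diagram
\[
\begin{CD}
     U        @> e >>   X     \\
@V \pi VV                     \\
     V
\end{CD}
\]
in which both the universal family $\pi$ and the evaluation morphism $e$ are smooth and projective.
Much of the work on the conjecture of Campana and Peternell \cite{CP} is a study of this diagram.

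The diagram makes sense whatever the fibers of $\pi$ are.
We call it a \emph{smooth family on $X$}, and we say that it is \emph{connecting} if any two points of $X$ are joined by a chain of members (see Definition~\ref{def}).
For example, the translates of a curve which generates an abelian variety form a connecting smooth family.

\begin{problem}\label{prob}
Which projective manifolds carry a connecting smooth family of curves?
In particular, which projective manifolds are connected by two smooth fibrations of relative dimension one?
\end{problem}

The results known to us concern curves of genus zero.
Manifolds of Picard number two with two smooth $\bP^1$-fibrations are complete flag manifolds \cite{W,MOSW,OSWW}, and the case of arbitrary Picard number reduces to this one \cite[Section~2]{Kan}.
Assume that $X$ has Picard number one and that $V$ is a whole component of the space of rational curves.
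Then G.~Occhetta, L.~E.~Sol\'a Conde and J.~A.~Wi\'sniewski proved that $X$ is homogeneous if the $e$-fibers are homogeneous \cite{OSW}, and a recent preprint of T.~Jiang and J.~Li removes the condition on the fibers \cite[Theorem~35.2]{JL}.

In this paper we treat curves of positive genus.
Our main result holds for members of any dimension.
For a manifold $Y$, let $\Sph(Y)\subset H_2(Y,\bQ)$ be the subspace spanned by the classes of continuous maps $S^2\to Y$.

\begin{theorem}\label{main}
Let $(U,V,X;\pi,e)$ be a connecting smooth family and $M$ a fiber of $\pi$.
Then
\[
\Sph(X)=e_*\Sph(M).
\]
\end{theorem}

The smoothness of $e$ cannot be dropped.
Indeed, if $A\to\bP^n$ is a finite surjective morphism from an abelian variety, then $\bP^n$ is connected by the images of the translates of a curve generating $A$.
Furthermore, $\Sph$ cannot be replaced by $H_2$, as $A$ itself shows when $n\geq2$.

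For Problem~\ref{prob}, we obtain the following.
Here a smooth fibration is called \emph{isotrivial} if all its fibers are isomorphic.

\begin{theorem}\label{curves}
Let $(U,V,X;\pi,e)$ be a connecting smooth family of curves of genus $g\geq1$, with $\dim X\geq2$.
Then $g\geq2$ and $\Sph(X)=0$.
In particular, $X$ contains no rational curve, $K_X$ is nef and $\pi_1(X)$ is infinite.

Moreover, $X$ is a finite \'etale quotient of an abelian variety in each of the following cases:
\begin{enumerate}
\item\label{c1} $-K_X$ is pseudoeffective.
\item\label{c2} $\pi$ is isotrivial. This holds if $g=2$, or if the members are hyperelliptic.
\item\label{c3} $e$ is isotrivial.
\end{enumerate}
\end{theorem}

Thus a connecting smooth family of curves on a uniruled or simply connected manifold of dimension at least two consists of rational curves.
For the second question in Problem~\ref{prob}, we prove:

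\begin{theorem}\label{two}
Let $U$ be a projective manifold of dimension at least three with two smooth fibrations of relative dimension one, such that any two points of $U$ are joined by a chain of fibers.
Assume that one of the fibrations has genus at most two or, more generally, is isotrivial.
Then one of the following holds:
\begin{enumerate}
\item\label{t1} $U$ is the complete flag manifold of type $A_2$, $B_2$ or $G_2$.
\item\label{t2} A finite \'etale cover of $U$ is isomorphic to $A\times C$, where $A$ is an abelian variety and $C$ is a curve of genus at least two.
The induced fibrations are
\[
(a,c)\mapsto a \quad\text{and}\quad (a,c)\mapsto a+\gamma(c),
\]
where $\gamma\colon C\to A$ is a morphism such that $\gamma(C)-\gamma(C)$ generates $A$.
\end{enumerate}
\end{theorem}

These theorems do not solve Problem~\ref{prob} completely.
In positive genus, we leave open the case where $g\geq3$, neither $\pi$ nor $e$ is isotrivial, and $K_X$ is nef but not numerically trivial.
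We know no such example with $\dim X\geq2$.

\medskip
The paper is organized as follows.

In Section~\ref{pre}, we introduce the spaces of chains of a smooth family.
In Section~\ref{ham}, we prove a vanishing property of Hamiltonian fibrations over $S^2$, based on the invertibility of the Seidel map \cite{Sei,LMP,McD}.
This invertibility was used in \cite{LMP,McD} to split the rational cohomology of such fibrations.
Symplectic methods were applied to smooth projective families over $\bP^1$ by A.~Pieloch \cite{Pi}.

In Section~\ref{pfmain}, we prove Theorem~\ref{main} by pulling back a space of chains to a sphere in $X$.
Telescoping a cohomology class along a chain, and counting sections of the evaluation morphism over spheres, both appear for rational curves in \cite{JL}.
We do not use the results of that paper.

Finally, in Sections~\ref{pos} and \ref{twofib}, we prove Theorems~\ref{curves} and \ref{two}.
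Once $X$ is known not to be uniruled, the abelian variety in the isotrivial cases is supplied by a theorem of J.-M.~Hwang, S.~Kebekus and T.~Peternell \cite{HKP}.

\begin{convention}
All varieties are defined over the complex numbers, and manifolds are connected.
A \emph{smooth fibration} is a smooth surjective morphism of projective manifolds with connected fibers.
Homology and cohomology have rational coefficients.
\end{convention}

\section{Preliminaries}\label{pre}

\begin{definition}\label{def}
A \emph{smooth family} $(U,V,X;\pi,e)$ is a pair of smooth fibrations $\pi\colon U\to V$ and $e\colon U\to X$ such that $e$ is not constant on any $\pi$-fiber.
The $\pi$-fibers are called the \emph{members}.
The family is \emph{connecting} if any two points of $X$ lie on a connected finite union of images of members.
\end{definition}

As in \cite[Section~2]{Kan}, we attach to a point $x\in X$ the loci
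\[
W_0(x)\coloneqq\{x\},\qquad
W_k(x)\coloneqq e\bigl(\pi^{-1}(\pi(e^{-1}(W_{k-1}(x))))\bigr).
\]
The inverse image of an irreducible set under a smooth fibration is irreducible.
Hence the $W_k(x)$ form an increasing sequence of irreducible closed sets, which becomes stationary.
The family is connecting if and only if $W_k(x)=X$ for $k\gg0$.

\begin{notation}\label{chain}
For $k\geq1$, let $Z_k\subset U^{2k}$ be the fiber product consisting of the points $(u_1,u_1',\dots,u_k,u_k')$ with
\[
\pi(u_i)=\pi(u_i')\quad(1\leq i\leq k),\qquad e(u_i')=e(u_{i+1})\quad(1\leq i<k).
\]
We regard $u_i$ and $u_i'$ as morphisms $Z_k\to U$, and set
\[
s\coloneqq e\circ u_1,\qquad t\coloneqq e\circ u_k'.
\]
The morphism $s\colon Z_k\to X$ is a composite of base changes of $e$ and $\pi$.
Hence $Z_k$ is a projective manifold and $s$ is a smooth fibration.
Furthermore, $t(s^{-1}(x))=W_k(x)$.
\end{notation}

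\begin{lemma}\label{etale}
Let $(U,V,X;\pi,e)$ be a connecting smooth family and $U'\to U$ a connected finite \'etale cover.
Let $\pi'\colon U'\to V'$ and $e'\colon U'\to X'$ be given by the Stein factorizations of $U'\to V$ and $U'\to X$.
Then $V'\to V$ and $X'\to X$ are \'etale, and $(U',V',X';\pi',e')$ is a connecting smooth family.
If $\pi$ is isotrivial, then so is $\pi'$.
\end{lemma}

\begin{proof}
The finite part of the Stein factorization of a smooth proper morphism is \'etale.
Hence $\pi'$ and $e'$ are smooth fibrations.
Their fibers map onto fibers of $\pi$ and $e$, respectively.
Therefore, if $x'\in X'$ lies over $x\in X$, then $W_k(x')$ maps onto $W_k(x)$.
By comparing dimensions, we have $W_k(x')=X'$ for $k\gg0$.

An isotrivial smooth fibration is locally trivial in the analytic topology \cite{FG}.
An \'etale cover of the product of a polydisc and a fiber is again a product.
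Hence the last assertion follows.
\end{proof}

\section{Hamiltonian fibrations over the sphere}\label{ham}

Let $p\colon Y\to S^2$ be a differentiable fiber bundle whose fiber $F$ is a closed manifold.
Assume that $Y$ carries a closed $2$-form which is symplectic on every fiber.
Such a bundle is a \emph{Hamiltonian fibration} (see \cite[Chapter~6]{MS} and \cite{LMP}).
Adding a large multiple of an area form of $S^2$, we make $Y$ a symplectic manifold.

Let $\iota\colon F\to Y$ be the inclusion of a fiber, $\iota_!\colon H^*(F)\to H^{*+2}(Y)$ the Gysin map and $f\coloneqq\iota_!(1)$.
Then
\[
f^2=0,\qquad f\cup y=\iota_!(y|_F)\quad\text{for } y\in H^*(Y).
\]

We denote by $\langle\cdots\rangle_\beta$ the genus zero Gromov--Witten invariants of $Y$ in the class $\beta\in H_2(Y)$.
They vanish unless $\beta\in\Sph(Y)$.
We use two of their standard properties \cite{FO}.
The first is the divisor axiom
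\[
\langle y_1,y_2,D\rangle_\beta=(D.\beta)\langle y_1,y_2\rangle_\beta
\qquad(D\in H^2(Y),\ \beta\neq0).
\]
The second is the associativity of the small quantum product
\[
y_1*y_2=y_1\cup y_2+\sum_{\beta\neq0}(y_1*y_2)_\beta\,q^\beta,
\qquad
\int_Y(y_1*y_2)_\beta\cup y_3=\langle y_1,y_2,y_3\rangle_\beta .
\]

The \emph{Seidel map} of $p$ is the endomorphism of the quantum cohomology of $F$ whose matrix coefficients are the generating series of the invariants $\langle\iota_!b,\iota_!b'\rangle_\sigma$, where $\sigma$ runs over the classes of sections.
The following theorem is due to P.~Seidel and to F.~Lalonde, D.~McDuff and L.~Polterovich under positivity assumptions on $F$ \cite{Sei,LMP}, and to McDuff in general.

\begin{theorem}[\cite{McD}]\label{seidel}
The Seidel map is an isomorphism.
In particular, for every nonzero $b\in H^*(F)$, there exist $b'\in H^*(F)$ and a section class $\sigma$ such that
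$\langle\iota_!b,\iota_!b'\rangle_\sigma\neq0$.
\end{theorem}

The result of this section is the following:

\begin{proposition}\label{vanish}
Let $\delta\in H^2(Y)$ be a class which vanishes on $\Sph(Y)$.
If $\delta^j=\iota_!b$ for some $j\geq1$ and $b\in H^{2j-2}(F)$, then $b=0$.
\end{proposition}

\begin{proof}
By the divisor axiom, $\delta*y=\delta\cup y$ for every $y\in H^*(Y)$.
Hence the cup power $\delta^j$ is also the $j$-th quantum power of $\delta$.
By associativity,
\[
\delta^j*y=\delta*(\delta*\cdots*(\delta*y))=\delta^j\cup y.
\]
Therefore $\langle\delta^j,y,y'\rangle_\beta=0$ for all $y,y'$ and all $\beta\neq0$.

Let $\sigma$ be a section class.
Since $f.\sigma=1$, we have
\[
\langle\iota_!b,\iota_!b'\rangle_\sigma=\langle\delta^j,\iota_!b',f\rangle_\sigma=0
\]
for every $b'\in H^*(F)$.
Hence $b=0$ by Theorem~\ref{seidel}.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{pfmain}

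Let $(U,V,X;\pi,e)$ be a connecting smooth family and $M$ a member.
Since $\pi$ is a differentiable fiber bundle over a connected base, the subspace $e_*\Sph(M)\subset\Sph(X)$ does not depend on $M$.
We use Notation~\ref{chain}.

\begin{lemma}\label{tele}
If $\alpha\in H^2(X)$ vanishes on $e_*\Sph(M)$, then $t^*\alpha-s^*\alpha$ vanishes on $\Sph(Z_k)$.
\end{lemma}

\begin{proof}
Since $e\circ u_i'=e\circ u_{i+1}$, we have
\[
t^*\alpha-s^*\alpha=\sum_{i=1}^k\bigl((u_i')^*e^*\alpha-u_i^*e^*\alpha\bigr).
\]
Let $\varphi\colon S^2\to Z_k$ be a continuous map, and fix $i$.
The maps $u_i\circ\varphi$ and $u_i'\circ\varphi$ have the same composite with $\pi$.
Hence they define two sections of one bundle $S^2\times_VU\to S^2$ with fiber $M$.

Since $M$ is connected, the two sections agree at a base point after a homotopy.
By the homotopy exact sequence, the difference of their classes in $\pi_2(S^2\times_VU)$ comes from $\pi_2(M)$.
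Therefore $e^*\alpha$ has the same degree on both sections, and the $i$-th summand vanishes on $\varphi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $\alpha\in H^2(X)$ be a nonzero class which vanishes on $e_*\Sph(M)$.
Let $r\colon S^2\to X$ be a differentiable map, and set $a\coloneqq\int_{S^2}r^*\alpha$.
It is enough to prove that $a=0$.

\step{Step 1. A Hamiltonian fibration.}
Fix a point $o\in S^2$, set $x\coloneqq r(o)$, and choose $k$ with $W_k(x)=X$.
Consider the Cartesian diagram
\[
\begin{CD}
Y @>\tilde r>> Z_k\\
@VpVV @VVsV\\
S^2 @>r>> X.
\end{CD}
\]
Since $s$ is a smooth fibration, $p$ is a differentiable fiber bundle.
The pullback of a K\"ahler form of $Z_k$ is closed, and is symplectic on every $p$-fiber.
Hence $p$ is a Hamiltonian fibration.
Its fiber over $o$ is the projective manifold $F=s^{-1}(x)$, and $t|_F\colon F\to X$ is surjective.

\step{Step 2. Conclusion.}
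Set $\eta\coloneqq\tilde r^*t^*\alpha$.
Since $\tilde r^*s^*\alpha=af$, the class
\[
\delta\coloneqq\eta-af
\]
vanishes on $\Sph(Y)$ by Lemma~\ref{tele}.
Let $j$ be the largest integer with $\alpha^j\neq0$.
Then $\eta^{j+1}=0$, and $f^2=0$ gives
\[
\delta^{j+1}=-(j+1)a\,f\cup\eta^j=\iota_!\bigl(-(j+1)a\,(t|_F)^*\alpha^j\bigr).
\]
Hence $a\,(t|_F)^*\alpha^j=0$ by Proposition~\ref{vanish}.

On the other hand, pullback by a surjective morphism of projective manifolds is injective on rational cohomology.
Thus $(t|_F)^*\alpha^j\neq0$, and $a=0$.
\end{proof}

\section{Families of curves of positive genus}\label{pos}

In this section, $(U,V,X;\pi,e)$ is a connecting smooth family of curves of genus $g\geq1$, and $\dim X\geq2$.
Set $F_x\coloneqq e^{-1}(x)$.
The family $U\times_VU\to U$ with its diagonal section defines a morphism
\[
m\colon U\to M_{g,1},\qquad u\mapsto(\pi^{-1}(\pi(u)),u),
\]
to the coarse moduli space of pointed curves.

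\begin{lemma}\label{moves}
The morphism $m$ is not constant on any $e$-fiber.
In particular, $g\geq2$.
\end{lemma}

\begin{proof}
Assume that $m$ is constant on one $e$-fiber.
Then it is constant on every $e$-fiber by the rigidity lemma.
Fix $x\in X$.
A pointed curve of genus $g\geq1$ has finitely many automorphisms.
Hence the family of pointed curves over $F_x$ becomes a product $\widetilde F\times(C,c)$ over a connected finite \'etale cover $\widetilde F\to F_x$.

The induced morphism $\widetilde F\times C\to X$ contracts $\widetilde F\times\{c\}$ to $x$.
By the rigidity lemma again, it factors through $C$.
Thus all members through $x$ have the same image.
Since this holds for every $x$ and the family is connecting, $X$ is a curve.
This contradicts our assumption.

The last assertion follows because $M_{1,1}$ is affine.
\end{proof}

\begin{lemma}\label{same}
If $\pi$ or $e$ is isotrivial, then $m(F_x)=m(U)$ for every $x\in X$.
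\end{lemma}

\begin{proof}
If $\pi$ is isotrivial, then $m(U)$ is an irreducible curve, and the assertion follows from Lemma~\ref{moves}.
Assume that $e$ is isotrivial.

\step{Step 1.}
Let $B$ be a smooth projective curve.
We prove that only countably many nonconstant morphisms $B\to M_{g,1}$ come from smooth families of pointed curves over $B$.

There are finitely many non-isotrivial smooth families of genus $g$ over $B$ \cite{Ara}, and each of them has finitely many sections \cite{Gr}.
An isotrivial family becomes a product $B'\times C$ over one of the countably many finite \'etale covers $B'\to B$.
The section then gives a morphism $B'\to C$, which is nonconstant if $B\to M_{g,1}$ is nonconstant.
By the theorem of de Franchis and Severi (see \cite{Kani}), for each $B'$ there are finitely many such pairs $(C,B'\to C)$ up to isomorphism.

\step{Step 2.}
By \cite{FG}, $X$ is covered by polydiscs $\Delta$ with $e^{-1}(\Delta)\simeq\Delta\times F$.
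Fix $(x_0,y)\in\Delta\times F$.
By Lemma~\ref{moves}, there is an irreducible curve in $F$ through $y$ on which $m(x_0,\cdot)$ is not constant.
Let $B$ be its normalization.

The degree of $m(x,\cdot)\colon B\to m(U)$ with respect to an ample class is independent of $x\in\Delta$.
Hence all these morphisms are nonconstant.
By Step~1, the holomorphic map $x\mapsto m(x,y)$ takes countably many values, so it is constant.
Therefore $m(F_x)$ is locally independent of $x$, and the assertion follows.
\end{proof}

For the next proposition, we use the following result.

\begin{theorem}[{\cite[Theorem~1.2]{HKP}}]\label{hkp}
Let $\phi\colon T\to X$ be a surjective morphism from a normal projective variety onto a projective manifold which is not uniruled.
Then there is a factorization
\[
\phi\colon T\xrightarrow{\ \phi'\ }X'\xrightarrow{\ \nu\ }X
\]
such that $\nu$ is finite \'etale and every morphism in the connected component of $\Hom(T,X)$ containing $\phi$ has the form $\nu\circ\tau\circ\phi'$ with $\tau\in\Aut^0(X')$.
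\end{theorem}

\begin{proposition}\label{abelian}
If $m(F_x)=m(U)$ for every $x\in X$, then $X$ is a finite \'etale quotient of an abelian variety.
\end{proposition}

\begin{proof}
By Theorem~\ref{main}, $\Sph(X)=0$.
Hence $X$ contains no rational curve.

\step{Step 1. A foliation on $X$.}
Let $X'\to X$ be a finite \'etale cover.
Since $X'$ contains no rational curve, $\Aut^0(X')$ is an abelian variety.
It acts with finite stabilizers, so its dimension is at most $\dim X$.

Choose a finite \'etale Galois cover $\widetilde X\to X$ for which this dimension is maximal.
The vector fields on $\widetilde X$ generate a trivial integrable subbundle of $T_{\widetilde X}$.
It is invariant under the Galois group, and descends to an integrable subbundle $\cA\subset T_X$.

For any $X'$ as above, the orbits of $\Aut^0(X')$ map into leaves of $\cA$.
Indeed, a vector field on $X'$ lifts to a Galois cover of $X$ dominating both $X'$ and $\widetilde X$.
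By maximality, the lift comes from $\widetilde X$.

\step{Step 2. The members are tangent to $\cA$.}
By assumption, the morphism $(e,m)\colon U\to X\times m(U)$ is surjective.
Let $u\in U$ be a general point.
By comparing the dimensions of the fibers of $m$ and $(e,m)$ at $u$, we see that the irreducible component of $m^{-1}(m(u))$ through $u$ maps onto $X$.

The family of pointed curves over this component becomes a product $T\times(C,c)$ over a normal finite cover $T$.
We obtain a morphism $T\times C\to X$ whose restriction to $T\times\{c\}$ is surjective.
By Theorem~\ref{hkp}, the image of each curve $\{y\}\times C$ lies in the image of an orbit of $\Aut^0(X')$, for some finite \'etale cover $X'\to X$.
Hence the member through $u$ maps into a leaf of $\cA$.

Thus the natural map $T_\pi\to e^*(T_X/\cA)$ vanishes at a general point, and hence everywhere.

\step{Step 3. Conclusion.}
By Step~2, every chain of members lies in a leaf of $\cA$.
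Since the family is connecting, $\cA=T_X$.
Therefore $\Aut^0(\widetilde X)$ acts transitively on $\widetilde X$, and $\widetilde X$ is an abelian variety.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{curves}]
We have $g\geq2$ by Lemma~\ref{moves}, and $\Sph(X)=0$ by Theorem~\ref{main}.
Hence $X$ contains no rational curve, and $K_X$ is nef by the cone theorem.
If $\pi_1(X)$ were finite, the Hurewicz theorem for the universal cover would give $\Sph(X)=H_2(X)\neq0$.

In the case (\ref{c1}), $K_X$ is nef and $-K_X$ is pseudoeffective, so $K_X$ is numerically trivial.
By the Beauville--Bogomolov decomposition \cite{Bea}, a finite \'etale cover of $X$ is the product of an abelian variety and a simply connected projective manifold $N$.
Any curve in $N$ would give a nonzero class in $\Sph(X)$.
Hence $N$ is a point.

The cases (\ref{c2}) and (\ref{c3}) follow from Lemma~\ref{same} and Proposition~\ref{abelian}.
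Finally, the moduli space of smooth hyperelliptic curves of genus $g$ is affine.
Hence a complete family of such curves, in particular of curves of genus two, is isotrivial.
\end{proof}

\section{Manifolds with two smooth fibrations by curves}\label{twofib}

\begin{proof}[Proof of Theorem~\ref{two}]
Let $\pi\colon U\to V$ and $e\colon U\to X$ be the two fibrations, of genus $g$ and $g'$ respectively.
A smooth fibration of genus at most two is isotrivial, since $M_{1,1}$ and $M_2$ are affine.
Hence we may assume that $\pi$ is isotrivial.

If $\pi$ and $e$ had a common fiber, they would have the same fibers by the rigidity lemma, and $U$ would be a curve.
Thus both $(U,V,X;\pi,e)$ and $(U,X,V;e,\pi)$ are connecting smooth families, and $\dim X=\dim V\geq2$.

\case{Case 1. $g=0$.}
If $g'\geq1$, then Lemma~\ref{moves} for the second family gives a smooth family of pointed curves of genus $g'$ over $\bP^1$ with nonconstant moduli.
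This is impossible, since the classifying map lifts to Teichm\"uller space, which is a bounded domain.
Hence $g'=0$.

The manifold $X$ is rationally chain connected, and hence simply connected.
By Theorem~\ref{main}, $H_2(X)=\Sph(X)$ is one-dimensional.
Therefore $U$ has Picard number two, and its two extremal rays are spanned by the fibers of $\pi$ and $e$.
Thus $U$ is a Fano manifold whose elementary contractions are smooth $\bP^1$-fibrations.
Such a manifold is a complete flag manifold \cite{MOSW,OSWW}.
Since $\dim U\geq3$, the case (\ref{t1}) occurs.

\case{Case 2. $g\geq1$.}
By Theorem~\ref{curves}, $g\geq2$ and $X$ is an \'etale quotient of an abelian variety.
By Lemma~\ref{etale}, we may replace $U$ by a finite \'etale cover and assume that $X$ is an abelian variety.
After a further finite \'etale cover, which keeps $X$ abelian, we have $U=V\times C$ and $\pi$ is the first projection.
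By the rigidity lemma,
\[
e(v,c)=\phi(v)+\gamma(c)
\]
for some morphisms $\phi\colon V\to X$ and $\gamma\colon C\to X$.

We prove that $\phi$ is \'etale.
Otherwise, since $\dim V=\dim X$, there are a point $v\in V$ and a nonzero holomorphic $1$-form $\omega$ on $X$ such that $\phi^*\omega$ vanishes at $v$.
Since $C$ has genus at least two, $\gamma^*\omega$ vanishes at some point $c\in C$.
Then $e^*\omega$ vanishes at $(v,c)$.
This contradicts the smoothness of $e$.

Hence $V$ is an abelian variety $A$.
After translating $\phi$ and $\gamma$ in opposite directions, we may assume that $\phi$ is an isogeny.
After replacing $C$ by a finite \'etale cover, $\gamma$ lifts to a morphism $C\to A$, which we again denote by $\gamma$.
Then the Stein factorization of $A\times C\to X$ is given by $(a,c)\mapsto a+\gamma(c)$.
The resulting family is connecting by Lemma~\ref{etale}, that is, $\gamma(C)-\gamma(C)$ generates $A$.
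Hence the case (\ref{t2}) occurs, completing the proof.
\end{proof}

\begin{remark}
Theorem~\ref{two} also applies when the fibers do not connect $U$.
Let $O$ be the set of points joined to a given point by a chain of fibers.
As in Section~\ref{pre}, $O$ is closed and irreducible, and it is a union of $\pi$-fibers and a union of $e$-fibers.
Since both morphisms are smooth, the singular locus of $O$ is also such a union for each of them.
Hence it is empty.
Thus, if one fibration is isotrivial, every $O$ of dimension at least three is one of the manifolds in Theorem~\ref{two}.
For two smooth $\bP^1$-fibrations, the sets $O$ are the fibers of a smooth morphism by \cite[Section~2]{Kan}.
\end{remark}

\end{document}
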